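# Exact Chern Numbers and Singular Continuous Spectrum of Fermionic Ladders with Periodic Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-leg fermionic ladder whose flux grows by $2\pi\alpha$ per plaquette was found numerically to be topological at $\alpha=1/3$ [G. Sun, Phys. Rev. A 93, 023608 (2016)]. Recent numerics at irrational $\alpha$ suggested that it hosts both critical and localized states [A. Osborne et al., arXiv:2611.31384]. Using a mapping onto a self-dual comb, we treat all $\alpha$ and all rung hoppings analytically. For $\alpha=p/q$ we obtain every insulating gap, and we determine its Chern number from the signs of three explicit polynomials. We prove a selection rule that forbids gaps with two even labels at energies $|E|\le 2t$. It yields Chern numbers as large as $q-2$ in magnitude, and a topological transition driven by the rung hopping for every $q\ge5$. For every irrational $\alpha$ and every phase, we prove that the spectrum is a purely singular continuous Cantor set of measure zero, so no localized state exists.

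## I. Introduction

Lattice fermions in a magnetic field have a fractal spectrum whose gaps carry quantized Hall conductances [1,2]. Synthetic fields have brought this physics to cold atoms, both in planar lattices [3] and in ladders [4]. Sun [5] proposed a ladder with flux $2\pi\alpha j+\theta$ through plaquette $j$. By exact diagonalization, Ref. [5] found a butterfly-like spectrum and, at $\alpha=1/3$, edge states, nonzero Chern numbers and a phase diagram.

At $\alpha=p/q$, a Diophantine equation fixes Chern numbers only modulo $q$ [6]. In the Harper model the window $|C|\le q/2$ removes the ambiguity [2]. This window can fail when diagonal hopping is added [7], and for other lattices the ambiguity has been studied numerically [8,9]. We know of no rule that resolves it for the ladder.

At irrational $\alpha$, the critical Harper model has a spectrum of measure zero [10] and no eigenvalues [11]. Recent preprints show that all its allowed gaps are open [12], and identify closed gaps in a related quantum walk [13] and in the extended Harper model [14]. These results do not cover the ladder. Osborne, Samajdar and Houck [15] recently studied it numerically as a magnetic quasicrystal. They reported apparently critical and localized states, and did not exclude absolutely continuous spectrum.

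In this paper we give an exact rule for all Chern numbers of the ladder, a selection rule for its gaps, and its spectral type at irrational flux. The last result settles the questions left open for this lattice in Ref. [15]. We also obtain the $\alpha=1/3$ phase diagram in closed form and correct two Chern numbers of Ref. [5].

## II. Model

We take the noninteracting ladder of Ref. [5] with leg hopping $t=1$, rung hopping $g=t_\perp>0$ and $\beta=2\pi\alpha$. Its single-particle Hamiltonian is

$$
H_\theta=\begin{pmatrix}U+U^\dagger&g\\ g&V+V^\dagger\end{pmatrix},\qquad
(U\psi)_j=e^{i(\beta j+\theta)}\psi_{j+1},\quad (V\psi)_j=\psi_{j+1}. \tag{1}
$$

An overall minus sign has been removed by flipping the sign of one sublattice. The same transformation shows that the spectrum is symmetric under $E\to-E$.

Let $\Sigma$ be the union over $\theta$ of the spectra of $H_\theta$. A *gap* is a bounded component of the complement of $\Sigma$, so one chemical potential keeps the ladder insulating for all $\theta$. Let $\nu(E)$ be the $\theta$-averaged number of states per rung below $E$. The filling is $\rho=\nu/2$.

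For $\alpha=p/q$ in lowest terms there are $2q$ bands, and $\nu=r/q$ when $r$ of them are filled. With $P$ the projector on the filled bands at momentum $k$, the twisted-boundary Chern number of Ref. [5] is

$$
C=\frac{i}{2\pi}\int_0^{2\pi/q}\!dk\int_0^{2\pi}\!d\theta\;\mathrm{tr}\,P[\partial_kP,\partial_\theta P]. \tag{2}
$$

The two hopping operators obey $VU=e^{i\beta}UV$. This relation is also realized by $U|n\rangle=|n+1\rangle$ and $V|n\rangle=e^{ik_n}|n\rangle$, where $k_n=k+n\beta$. Equation (1) then becomes a comb $K(k)$, with backbone amplitudes $\psi_n$ and tooth amplitudes $\chi_n$:

$$
\psi_{n+1}+\psi_{n-1}+g\chi_n=E\psi_n,\qquad 2\cos k_n\,\chi_n+g\psi_n=E\chi_n. \tag{3}
$$

The ladder and the comb have the same $\Sigma$ and the same $\nu$.

(a) For irrational $\alpha$, all unitary pairs obeying the relation generate the same simple $C^*$-algebra, which has a unique trace [16]. Every $H_\theta$ and every $K(k)$ therefore has spectrum $\Sigma$.

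(b) For $\alpha=p/q$, the Bloch matrices satisfy $V^q=e^{iqk}$ and $U^q=e^{iq\kappa}$, with $\kappa=k+\theta+\pi(q-1)/q$. In the eigenbasis of $V$, the ladder's Bloch Hamiltonian is that of $K(k)$ at momentum $-\kappa$. The Berry curvature has period $2\pi/q$ in both $k$ and $\kappa$, and $dk\wedge d\theta=d(-\kappa)\wedge dk$. Hence $C$ is also the Chern number of the comb pumped by $k$.

Eliminating the teeth gives

$$
\psi_{n+1}+\psi_{n-1}=v(k_n)\psi_n,\qquad v=E-\frac{g^2}{X},\qquad X(k)=E-2\cos k. \tag{4}
$$

This is the generalized Aubry-André equation of Ref. [17], with energy-dependent parameters that keep it self-dual. For $|E|\le2$ its potential is unbounded, a regime known to support critical states [18].

We clear the denominator and use the transfer matrix

$$
T(k)=\begin{pmatrix}EX-g^2&-X\\X&0\end{pmatrix}.
$$

The entry $[T(k_n)\cdots T(k_1)]_{11}$ is the determinant of $E-K$ restricted to cells $1,\dots,n$. For $\alpha=p/q$ we define

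$$
M(k)=T(k_q)\cdots T(k_1),\qquad F(k)=[T(k_{q-1})\cdots T(k_1)]_{11},\qquad \Delta(k)=M_{11}-M_{22}. \tag{5}
$$

Averages over $k\in[0,2\pi)$ are written $\langle\cdot\rangle$.

## III. Topological energy spectra

### A. Energy spectra and the edge states

Let $\alpha=p/q$. Put $x=2\cos qk$ and $y=2\cos q\kappa$, and define the polynomial $c(E)$ by $c(2\cos\xi)=2\cos q\xi$. Then $\prod_{n=1}^qX(k_n)=c-x$, and the characteristic polynomial of the Bloch Hamiltonian is $D=\mathrm{tr}M-(c-x)y$.

It follows that $D-(c-x)(c-y)$ does not depend on $\kappa$. In the eigenbasis of $U$ the legs trade roles, so it does not depend on $k$ either. This gives a relation of Chambers type [19]:

$$
D=(c-x)(c-y)-R(E),\qquad R=c(c-x)-\mathrm{tr}M. \tag{6}
$$

The pair $(x,y)$ ranges over $[-2,2]^2$, and $\mathrm{sgn}\,D=(-1)^r$ outside $\Sigma$. Thus $E\notin\Sigma$ exactly in the following cases:

$$
\begin{array}{ll}
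R>(|c|+2)^2 & (r\text{ odd}),\\
R<c^2-4 & (r\text{ even},\ |E|\le2),\\
R<(|c|-2)^2 & (r\text{ even},\ |E|\ge2).
\end{array}\tag{7}
$$

We now turn to the edge states, for any real $\alpha$. Let $K_+(k)$ be the comb restricted to $n\ge1$, and let $G(k)=\langle1|(E-K_+)^{-1}|1\rangle$ be its Green function on the first backbone site. For $\mathrm{Im}E>0$ we have $\mathrm{Im}\,G<0$ and

$$
\frac1{G(k)}=v(k_1)-G(k_1),\qquad \langle\log X\rangle-\langle\log G\rangle=\int\log(E-E')\,d\nu(E'). \tag{8}
$$

The second identity is the Thouless formula. It holds because $X(k_1)/G(k)$ is the limiting ratio of the determinants on cells $1,\dots,n$ and $2,\dots,n$.

Let $E$ lie in a gap. An eigenvector of $K_+$ at this energy has $\psi_1\neq0$, since otherwise it would extend by zero to an eigenvector of $K$. Edge levels are therefore simple and appear as poles of $G$ with positive residue.

We can thus write $G=\tan\Theta$, with $\Theta(k)$ real and analytic on the whole real line. It increases through $\pi/2$ modulo $\pi$ when an edge level crosses $E$ upward. By the bulk-edge correspondence [20], the net number of upward crossings per cycle is $C$. Hence

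$$
\Theta(k+2\pi)=\Theta(k)+\pi C. \tag{9}
$$

For irrational $\alpha$ we take Eq. (9) as the definition of $C$.

With $e=(\sin\Theta,\cos\Theta)^T$, the recursion in Eq. (8) reads

$$
\sigma(k)\,e(k)=\begin{pmatrix}0&X(k_1)\\-X(k_1)&EX(k_1)-g^2\end{pmatrix}e(k_1) \tag{10}
$$

for a real, continuous and periodic $\sigma$. If $\sigma(k)$ vanished, we would have $X(k_1)=\cos\Theta(k_1)=0$. Cells $n\ge2$ would then carry an eigenvector, which the choice $\chi_1=-\psi_2/g$ extends to an eigenvector of $K$. So $\sigma$ has a fixed sign.

This sign is related to the gap label, in the spirit of the rotation number [21]. At energy $E+i\eta$ with small $\eta>0$, Eq. (10) gives

$$
\frac{X(k_1)}{G(k)}=\sigma(k)\,\frac{\cos\Theta(k)}{\cos\Theta(k_1)}.
$$

The function $e^{i\Theta}/\cos\Theta=1+iG$ has positive real part, so $\arg\cos\Theta(k)$ equals $Ck/2$ plus a periodic function. We average the argument, use Eq. (8), and let $\eta\to0$. The result is $\pi(2-\nu)=\arg\sigma-\pi\alpha C$, that is,

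$$
\nu=\alpha C+s,\qquad s\in\mathbb Z,\qquad \mathrm{sgn}\,\sigma=(-1)^s. \tag{11}
$$

We call $(C,s)$ the labels of the gap.

### B. Chern numbers

Inversion symmetry is known to fix the parity of a Chern number [22]. For the ladder, parities determine $C$ completely, and duality restricts which parities can occur.

**Result 1 (sign rule).** *Let $\alpha=p/q$ and $g>0$, and let $E$ lie in a gap above $r$ bands. Then $F(0)$, $F(\pi)$ and $\Delta(-\beta/2)$ are nonzero, and $(C,s)$ is the unique integer solution of*

$$
\begin{gathered}
pC+qs=r,\qquad |C|<q,\\
(-1)^C=\mathrm{sgn}[F(0)F(\pi)],\qquad (-1)^s=\mathrm{sgn}[F(0)\Delta(-\beta/2)].
\end{gathered}\tag{12}
$$

**Result 2 (selection rule).** *For any real $\alpha$ and any $g>0$, the labels of a gap that meets $[-2,2]$ are never both even. For $\alpha=p/q$, such a gap at filling $\rho=m/q$, with $m$ an integer, has*

$$
C=2d-q,\qquad\text{where } pd\equiv m\pmod q,\quad 0<d<q. \tag{13}
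$$

*Reflection.* The map $n\to1-n$ takes the left half of $K(k)$ to $K_+(k^*)$, with $k^*=-k-\beta$. A solution decaying to the right has $(\psi_1,\psi_0)\propto e(k)$, and one decaying to the left has $(\psi_0,\psi_1)\propto e(k^*)$. They cannot match in a gap. Therefore

$$
W(k)=\cos[\Theta(k)+\Theta(k^*)]
$$

never vanishes. Let $w$ be its sign. For $l=0,1$ define

$$
S_l=X\,(v-2G)\Big|_{k=\pi l},\qquad B_l=\frac{1-G}{1+G}\Big|_{k=\pi l-\beta/2}.
$$

At $k=\pi l-\beta/2$ we have $k^*=k-2\pi l$. Equation (9) then gives

$$
(-1)^{lC}W=\cos2\Theta=B_l(\cos\Theta+\sin\Theta)^2 .
$$

At $k=\pi l$ we have $k^*=k-\beta-2\pi l$. Equation (9), together with Eq. (10) at $k-\beta$, gives

$$
(-1)^{lC}\sigma(k-\beta)W=\cos\Theta\,[(EX-g^2)\cos\Theta-2X\sin\Theta]=S_l\cos^2\Theta .
$$

Hence $\cos\Theta(\pi l)\ne0$, the numbers $S_l$ and $B_l$ are finite and nonzero, and

$$
\mathrm{sgn}\,B_l=(-1)^{lC}w,\qquad \mathrm{sgn}\,S_l=(-1)^{s+lC}w. \tag{14}
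$$

*Proof of Result 1.* In a gap, $D\neq0$ for all $y$, so $|\mathrm{tr}M|>2|c-x|=2\sqrt{\det M}$. Thus $M$ has real eigenvalues with $|\Lambda|>|\lambda|$. The vector $e(k)$ belongs to $\lambda$: this follows from decay when no $X(k_n)$ vanishes, and by continuity otherwise.

Let $Z=\mathrm{diag}(1,-1)$. From $T^T=ZTZ$ we obtain $M(k^*)=ZM(k)^TZ$. So $e(k^*)^TZ$ is the left eigenvector for $\lambda$, and

$$
M(k)-\Lambda=h(k)\,e(k)\,e(k^*)^TZ,\qquad h=\frac{\Lambda-\lambda}{W}.
$$

The function $h$ has a fixed sign. The diagonal entries give $\Delta(-\beta/2)=h(-\beta/2)$. The lower left entry is $M_{21}=X(k)F(k)$, and Eq. (10) gives $\sigma(k^*)\sin\Theta(k^*)=X(k)\cos\Theta(-k)$. Therefore

$$
F(k)=\frac{h(k)}{\sigma(k^*)}\cos\Theta(k)\cos\Theta(-k). \tag{15}
$$

It follows that $\mathrm{sgn}\,F(\pi l)=(-1)^{s+lC}\,\mathrm{sgn}\,h$, which proves both parity conditions.

By Eq. (9), each cosine in Eq. (15) has at least $|C|$ zeros per period. But $F$ is a nonzero trigonometric polynomial of degree at most $q-1$. It has at most $2q-2$ zeros counted with multiplicity, so $|C|<q$.

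At most two solutions of $pC+qs=r$ obey this bound, and they differ by $(q,-p)$. Since $p$ and $q$ are not both even, the parities distinguish them. ∎

*Proof of Result 2.* The key step is the identity

$$
S_0=S_1B_0B_1. \tag{16}
$$

We derive it from traces twisted by a reflection, which are familiar from the theory of rotation algebras [23].

For $\epsilon=0,1$, the reflection $\Pi_\epsilon:n\to\epsilon-n$ commutes with $K(\pi l-\epsilon\beta/2)$. On a long symmetric segment and at large $|E|$, consider the determinant of $E-K$ in the even sector divided by that in the odd sector. This ratio tends to $S_l$ for $\epsilon=0$ and to $B_l$ for $\epsilon=1$. Expanding its logarithm gives

$$
\log\frac{S_l}{E^2}=-\sum_{j\ge1}\frac{\mathrm{Tr}\,\Pi_0K^j}{jE^j},\qquad
\log B_l=-\sum_{j\ge1}\frac{\mathrm{Tr}\,\Pi_1K^j}{jE^j}.
$$

Each trace is a sum of at most $2(j+1)$ nonzero diagonal elements, so both series converge for large $|E|$.

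The trace of $K^j$ over the two legs is a linear combination of the monomials $O_{ab}=e^{i\beta ab/2}U^aV^b$. Their matrix elements are $\langle n+a|O_{ab}|n\rangle=e^{ib[k+(n+a/2)\beta]}$. So $\mathrm{Tr}\,\Pi_\epsilon O_{ab}$ equals $(-1)^{lb}$ if $a\equiv\epsilon\pmod 2$, and vanishes otherwise.

In the combination $\log[S_0/(S_1B_0B_1)]$, the monomial $O_{ab}$ therefore has weight $+2$ for $a$ even and $b$ odd. It has weight $-2$ for $a$ odd and $b$ even, and weight zero in the other cases.

The substitution $(U,V)\to(V,U^{-1})$ preserves the commutation relation and sends $O_{ab}$ to $O_{-b,a}$, which reverses the weight. In Eq. (1) it only exchanges the legs, so it leaves the trace over legs unchanged. Every order of the series thus vanishes, and Eq. (16) extends analytically to $\mathrm{Im}E>0$.

In this half-plane, $X$, $v-2G$ and $B_l$ all have arguments in $(0,\pi)$. Setting $\arg S_l=\arg X+\arg(v-2G)$, we get

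$$
\arg S_0-\arg S_1=\arg B_0+\arg B_1. \tag{17}
$$

No multiple of $2\pi$ appears, because both sides tend to zero as $E\to i\infty$.

Now let $E$ approach a point of the gap with $|E|<2$. There $X(0)<0<X(\pi)$, so

$$
\arg S_0\in\{\pi,2\pi\},\qquad \arg S_1,\ \arg B_0,\ \arg B_1\in\{0,\pi\}.
$$

If $C$ and $s$ were both even, all four quantities would have sign $w$ by Eq. (14). Equation (17) would read $2\pi=0$ for $w=1$ and $0=2\pi$ for $w=-1$. This proves the selection rule.

Finally, let $r=2m$. The only nonzero solution of $pC+qs\equiv0\pmod2$ is $(C,s)\equiv(q,p)$. Writing $C=2d-q$ and $s=p+2s'$ gives $m=pd+qs'$, and $|C|<q$ gives $0<d<q$. ∎

### C. Hofstadter butterfly

**Result 3.** *Let $\alpha$ be irrational, $g>0$, and $\theta$ arbitrary.*

*(a) $H_\theta$ has no eigenvalues.*

*(b) $\Sigma$ has Lebesgue measure zero. It is therefore a Cantor set, and the spectrum is purely singular continuous.*

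*(c) For $g<2$, infinitely many values $\alpha C+s\in(0,2)$ are not the density $\nu$ of any gap.*

By symmetry it suffices to treat $E\ge0$ in (a) and (b). For $E\le2$ we use the poles of $v$, following the idea of Ref. [24]. For $E>2$ the potential is smooth, and we need a different obstruction.

*A sum rule.* Let $u_n(k)$ solve Eq. (4) with $u_0=0$ and $u_1=1$, and let $\zeta_n=\exp\big(i\sum_{j=0}^{n-1}k_j\big)$. Suppose that $E>2$ and that $\langle|u_n|\rangle$ is bounded in $n$. We claim that, as $n$ runs through the continued-fraction denominators of $\alpha$,

$$
\langle\zeta_nu_n\rangle=\frac{(-1)^n}{\sqrt{E^2-4}}+o(1),\qquad \langle\zeta_nu_n/X\rangle=o(1). \tag{18}
$$

The errors are uniform on compact sets of $E>2$ on which the bound is uniform.

To see this, write $E=\delta+1/\delta$ with $0<\delta<1$. Put $z=e^{ik}$, $b(z)=(z-\delta)/(1-\delta z)$ and $\mathcal B_n=\prod_{j=0}^{n-1}b(e^{ik_j})$.

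The function $b/X=\delta z/(1-\delta z)^2$ is analytic in the closed unit disk and vanishes at $z=0$. Moreover, $u_n$ has degree at most one in each of $1/X(k_1),\dots,1/X(k_{n-1})$. So $\mathcal B_nu_n$ and $\mathcal B_nu_n/X$ are analytic in the disk, and their averages equal their values at $z=0$. There every $v(k_j)$ equals $E$, and we find

$$
\langle \mathcal B_nu_n\rangle=(-\delta)^n\,\frac{\delta^{-n}-\delta^n}{\sqrt{E^2-4}},\qquad \langle \mathcal B_nu_n/X\rangle=0 .
$$

On the unit circle, $b/z=\exp\big(2i\sum_{m\ge1}\delta^m\sin(mk)/m\big)$. Hence

$$
|\mathcal B_n-\zeta_n|\le2\sum_{m\ge1}\frac{\delta^m}{m}\left|\frac{\sin\pi mn\alpha}{\sin\pi m\alpha}\right|.
$$

Along the denominators, each ratio of sines tends to zero. Each is also at most $m$: for $m\le n$ because $|\sin\pi n\alpha|\le|\sin\pi m\alpha|$, and for $m>n$ because it is at most $n$. Dominated convergence proves Eq. (18).

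*Proof of (a).* We use a conserved Wronskian in Fourier space, an idea also used in Ref. [11]. Let $f$ and $f_2$ be the Fourier transforms, $\sum_j\psi_je^{-ijk}$, of the two legs of a normalizable eigenvector. Then $gf=Xf_2$, $f\neq0$, and $(U+U^{-1})f=vf$. The functions

$$
\Psi_n=U^{-n}f=e^{-in\theta}\,\bar\zeta_n\,f(k_n)
$$

therefore solve Eq. (4) for almost every $k$.

The Wronskian $J=\mathrm{Im}(\bar f\Psi_1)$ is invariant under $k\to k+\beta$, so it is constant by ergodicity. The sequence $\mathrm{Im}(\bar f\Psi_n)$ is a real solution vanishing at $n=0$, so it equals $Ju_n$.

Along the denominators, $f(k_n)\to f(k)$ in $L^2$. For any bounded $\varphi(k)$, the Riemann-Lebesgue lemma then gives

$$
2iJ\langle\zeta_nu_n\varphi\rangle=e^{-in\theta}\langle\varphi|f|^2\rangle+o(1). \tag{19}
$$

The choice $\varphi=1$ shows that $J\ne0$.

If $E\le2$, then $1/X$ is not integrable, whereas $J/X=\mathrm{Im}(\bar f_2\Psi_1)/g$ is. This is a contradiction.

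If $E>2$, then $\langle|u_n|\rangle\le\langle|f|^2\rangle/|J|$, so Eq. (18) applies. Equation (19) with $\varphi=1/X>0$ forces $\langle|f|^2/X\rangle=0$, again a contradiction. ∎

*Proof of (b).* Let $L(\alpha,E)=\lim_n n^{-1}\langle\log\|T(k_n)\cdots T(k_1)\|\rangle$ and $L_0(E)=\langle\log|X|\rangle$. For nonreal $E$, the determinant form of the entries gives $L=\int\log|E-E'|\,d\nu(E')$. By Eq. (8),

$$
\gamma:=L-L_0=-\langle\log|G|\rangle .
$$

We use the theorem that the Lyapunov exponent of an analytic matrix cocycle, invertible or not, is jointly continuous in the frequency and the cocycle at every irrational frequency [25].

At flux $p/q$ and $E$ in the spectrum, Eq. (6) gives $|\mathrm{tr}M|\le6|c|+4$ and $\sqrt{\det M}\le|c|+2$. Since $|c|\le2e^{qL_0}$ and $L_0\ge0$, the spectral radius of $M$ is at most $20e^{qL_0}$. Thus $L\le L_0+(\log20)/q$.

By strong convergence of the Hamiltonians, every $E\in\Sigma$ is a limit of spectral points of rational approximants. Continuity then gives $\gamma(E+i0)\le0$ on $\Sigma$.

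The function $\gamma$ is a difference of logarithmic potentials of finite measures. So $\partial_\eta\gamma(E+i\eta)$ stays bounded as $\eta\to0$ for almost every $E$. Consequently $\gamma(E+i\eta)=O(\eta)$ almost everywhere on $\Sigma$.

The next step adapts Kotani's argument [26]. With $\mu=-\mathrm{Im}\,G$, Eq. (8) gives

$$
\frac{\mu(k)}{|G(k)|^2}=\mu(k_1)+\mathrm{Im}\,v(k_1),\qquad \mathrm{Im}\,v=\eta\Big(1+\frac{g^2}{|X|^2}\Big). \tag{20}
$$

Hence $2\gamma=\langle\log(1+\mathrm{Im}\,v/\mu)\rangle$. We divide by $\eta$ and apply Fatou's lemma. For almost every $E\in\Sigma$, the boundary values on the real axis satisfy

$$
I(E):=\Big\langle\frac{1+g^2/X^2}{\mu}\Big\rangle<\infty .
$$

On the real axis, Eq. (20) and $|G|\ge\mu$ imply $\mu(k)\le1/\mu(k_1)$, so $\langle\mu\rangle\le I$. The Cauchy-Schwarz inequality then gives $g\langle1/|X|\rangle\le I$. This is impossible for $E\le2$, so $\Sigma\cap[0,2]$ has measure zero.

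Suppose that $\Sigma\cap(2,\infty)$ has positive measure. It then contains a compact set $Y$ of positive measure on which $I$ is bounded. For $E\in Y$ and almost every $k$, the sequence

$$
\psi_n=\langle n|(E+i0-K_+)^{-1}|1\rangle=\prod_{j=0}^{n-1}G(k_j)
$$

solves Eq. (4) with $\psi_0=1$. Therefore $\mathrm{Im}\,\psi_n=-\mu(k)u_n$. Equation (20) gives $|\psi_n|^2=\mu(k)/\mu(k_n)$. It follows that $|u_n|\le[\mu(k)\mu(k_n)]^{-1/2}$ and $\langle|u_n|\rangle\le I$, so Eq. (18) holds uniformly on $Y$.

On the other hand, the spectral measure of $K_+$ between $|n\rangle$ and $|1\rangle$ has absolutely continuous density $\mu u_n/\pi$. Apply the function $\pi 1_Y/\mu$ of $K_+$ to the absolutely continuous part of $|1\rangle$. The resulting vector has backbone components $\int_Yu_n\,dE$, and Bessel's inequality gives

$$
\sum_n\Big|\int_Yu_n\,dE\Big|^2\le\pi\int_Y\frac{dE}{\mu}.
$$

The right side has a finite average over $k$. So $\int_Yu_n\,dE\to0$ in $L^2(dk)$, and hence $\int_Y\langle\zeta_nu_n\rangle\,dE\to0$. This contradicts the first formula in Eq. (18).

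Thus $\Sigma$ has measure zero. It has no isolated points, by (a). ∎

*Proof of (c).* At $g=0$ the spectrum contains $0$, and the rung term has norm $g$. For $g<2$, therefore, $\Sigma$ meets $(-2,2)$ and $\nu(-2)<\nu(2)$. The numbers $\alpha C+s$ with both labels even are dense in this interval of densities. Result 2 excludes all of them. ∎

The closest precedent for (c) is the closing of gaps of even winding on a parameter boundary of the unitary almost Mathieu operator [13]. In the ladder, gaps are missing throughout an interval of couplings.

## IV. Phase diagram

Equations (7) and (12) give the insulating regions of the $\mu$-$t_\perp$ plane and their Chern numbers for every $p/q$, with $\mu$ now the chemical potential. We evaluate them at weak coupling, at strong coupling, and for $\alpha=1/3$.

*Weak coupling.* Let $0<m<q$, and let $d$ be as in Eq. (13). Take $E=2\cos\xi$ with $\xi=\pi(q-m)/q$, so that $c=\pm2$.

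At $k=\xi$ we have $x=c$, and $X(k_n)$ vanishes only at $n=d$ and $n=q$. At these two sites $T=-g^2\,\mathrm{diag}(1,0)$. At the others $T=XT_0+O(g^2)$, where the free transfer matrix satisfies $(T_0^{n-1})_{11}=\sin n\xi/\sin\xi$. The product of the remaining factors $X$ is $c''(E)/2=-q^2\cos q\xi/(4\sin^2\xi)$. Therefore

$$
-R=\mathrm{tr}M=\frac{q^2\sin^2(\pi dm/q)}{4\sin^4(\pi m/q)}\,g^4+O(g^6). \tag{21}
$$

The coefficient is positive unless $q$ divides $m^2$. When it is positive, Eq. (7) places $E$ in a gap for all small $g>0$. At $x=y=-c$, each decoupled leg has $m$ levels below $E$, so the filling is $m/q$. The Chern number is then $2d-q$ by Result 2.

*Strong coupling.* In the bonding and antibonding basis, the diagonal blocks of Eq. (1) are $\pm g+\tfrac12(U+U^\dagger+V+V^\dagger)$. The off-diagonal blocks have norm at most 2, and switching them off moves the levels by $O(1/g)$.

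All gaps of the rational Harper model are open, except the central one at even $q$ [27], and they have $|C|<q/2$ [2]. For large $g$, every gap of the ladder with $r\not\equiv q/2\pmod q$ is therefore open. Its Chern number is the solution of $pC\equiv r\pmod q$ with $|C|<q/2$.

Taking $m=p$ in these two limits gives the following.

**Result 4.** *For every $\alpha=p/q\in(0,1)$ with $q\ge5$, the ladder at filling $\rho=\alpha$ is an insulator with $C=2-q$ at small $t_\perp>0$, and an insulator with $C=2$ at large $t_\perp$.*

The rung hopping alone thus drives a topological transition, for example from $C=-3$ to $C=2$ at $\alpha=1/5$. The weak-coupling value lies outside the Harper window, and shows that the bound $|C|\le q-1$ cannot be lowered by more than one.

*The case $\alpha=1/3$.* Here

$$
c=E^3-3E,\qquad R=g^6-3g^4E^2+3g^2(E^2-1)^2 .
$$

Put $\Omega_\pm=(g^2\pm\sqrt3\,g+9/4)^{1/2}$. At $x=y=2$ the six roots of Eq. (6) are

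$$
-1-g<\tfrac12-\Omega_+<\tfrac12-\Omega_-<-1+g<\tfrac12+\Omega_-<\tfrac12+\Omega_+ .
$$

At $x=y=-2$ they are the negatives of these. By Eq. (7), the two corners determine the gaps with odd $r$, both for all $\theta$ and at $\theta=0$. We find:

(a) The gap at $\rho=1/6$ is $-1-g<E<\min(\tfrac12-\Omega_+,-\tfrac12-\Omega_-)$. It is open exactly for $g>\sqrt3-1$.

(b) The gap at $\rho=1/2$ is $|E|<\min(g-1,\Omega_--\tfrac12)$. It is open exactly for $g>1$, the threshold reported in Ref. [5].

(c) The gap at $\rho=1/3$ is open for all $g>0$. By Eq. (7), it contains $E=-1$ for $g<\sqrt3$ and $E=-\sqrt2$ for $g=\sqrt3$. For $g>\sqrt3$ it contains the interval $(-\tfrac12-\Omega_-,\min(1-g,-2))$.

The gaps at $\rho=2/3$ and $5/6$ follow from $E\to-E$.

For the sign rule we compute

$$
F(0)F(\pi)=(E^2-1-g^2)^2\,[(E+1)^2-g^2]\,[(E-1)^2-g^2].
$$

The numbers $-1-g$ and $-1+g$ are the first and fourth levels at $x=y=2$. The numbers $1-g$ and $1+g$ are the third and sixth levels at $x=y=-2$. So $C$ is odd except at $r=3$. For every $g$ at which the corresponding gap is open, Eq. (12) gives

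$$
C=1,\ -1,\ 0,\ 1,\ -1\qquad\text{at}\qquad\rho=\tfrac16,\ \tfrac13,\ \tfrac12,\ \tfrac23,\ \tfrac56 . \tag{22}
$$

The first three values agree with Ref. [5], while the last two have the opposite sign. An independent check comes from sublattice symmetry. It maps the lowest $r$ bands onto the highest $r$ bands and preserves their Chern number. Since all bands together are trivial, $C$ must be odd under $\rho\to1-\rho$.

## V. Conclusion and outlook

We have determined the insulating gaps and Chern numbers of the periodic-flux ladder for every rational flux increment and every rung hopping. The ladder reproduces the Harper Chern numbers at strong coupling. Within the energy range of the decoupled legs, self-duality imposes a selection rule that leads to different Chern numbers and to missing gaps. At irrational flux the spectrum is a purely singular continuous Cantor set of measure zero. States that appear localized in finite ladders therefore do not correspond to normalizable eigenstates of the infinite ladder.

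Several questions remain. We have not shown that every label allowed by the selection rule occurs, and the methods of Refs. [12,14] may help to decide this. The rule (12) concerns gaps that are open at a common energy for all $\theta$, and does not cover bands separated only by a direct gap. Finally, Ref. [5] asks whether the interacting ladder can be many-body localized at irrational flux. Result 3 does not answer this, but it shows that such a phase would have no localized single-particle limit.
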